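\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ob}{\mathcal{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Hyperbolic trapping outside an obstacle]{The resolvent and the
resonances for a hyperbolically trapping obstacle with edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
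Let $P$ be the Dirichlet Laplacian outside a compact obstacle in $\RR^n$.
When the trapped rays form a uniformly hyperbolic set, one expects a
resonance-free strip and a cutoff resolvent of size
$O(\lambda^{-1}\log\lambda)$. For every $n\geq3$ we construct an obstacle,
bounded by finitely many pieces of hyperplanes and quadrics, whose trapped
set is uniformly hyperbolic but whose cutoff resolvent has norm at least
$c\lambda^{-3/4}$ along an arithmetic progression. The topological pressure
at $1/2$ is exactly zero. We deduce that exponential decay of local energy
fails with any finite loss of derivatives, and that local smoothing loses at
least $1/8$ of a derivative. After the addition of a generic smooth
potential, which may be arbitrarily small and far from the obstacle, there
are resonances converging to the real axis at a polynomial rate.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction}

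\section{Overview}

For a nontrapping scattering metric, Hassell and Wunsch \cite{HW} identify
the high energy resolvent as a Legendre distribution carried by the geodesic
flow, and deduce the structure of the Schr\"odinger propagator and of the
scattering matrix. In that setting the cutoff resolvent at frequency
$\lambda$ is $O(\lambda^{-1})$. A single trapped ray costs at least a factor
$\log\lambda$ \cite{BBR}. It is widely expected that nothing worse happens
when the trapping is \emph{uniformly hyperbolic}. In particular Zworski
\cite[Conjecture 3]{Zw} conjectured that a hyperbolic trapped set always
gives a resonance-free strip below the real axis. This paper shows that,
for obstacles with edges, the expectation is wrong in every dimension
$n\geq3$.

Our obstacles $\Ob\subset\RR^n$ are finite disjoint unions of curvilinear
polyhedra, with connected Lipschitz exterior $\Omega$. Let $\Delta$ be the
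positive Laplacian, $P$ its Dirichlet realization on $\Omega$, and
$R(z)=(P-z^2)^{-1}$ the resolvent, continued meromorphically from $\Im z>0$.
Its poles are the resonances. We fix a closed ball $B$, centred at the
origin and containing $\Ob$ in its interior, and a function
$\chi\in C_c^\infty(\RR^n;[0,1])$ equal to $1$ near $B$.

The trapped set $K$ is the set of unit vectors tangent to billiard
trajectories that stay bounded for all time. A trajectory meeting an edge is
allowed to reflect in any adjacent face, or to pass by
(Definition~\ref{traj}). The topological pressure $\mathcal P(s)$ is the
exponential growth rate of the sum over closed trajectories of
$(J^u)^{-s}$, where $J^u$ is the unstable Jacobian. Our main result is the
following.

\begin{theorem}\label{main}
Let $n\geq3$. There are a number $L>0$ and a compact obstacle
$\Ob\subset\RR^n$, with connected Lipschitz exterior and bounded by finitely
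many pieces of hyperplanes and quadrics, with these properties.
\begin{enumerate}
\item[(i)] The trapped set is uniformly hyperbolic. It has dimension $n$,
and so has Liouville measure zero, and
\[
\mathcal P(s)=(1-2s)\,\frac{(n-2)\log 2}{L}.
\]
\item[(ii)] There is $c>0$ such that for all large $\lambda\in(2\pi/L)\NN$,
\begin{equation}\label{lower}
\|\chi R(\lambda)\chi\|_{L^2\to L^2}\geq c\,\lambda^{-3/4}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus the classical escape rate $-\mathcal P(1)$ is positive, while
$\mathcal P(1/2)=0$. The example lies exactly on the boundary of Ikawa's
condition $\mathcal P(1/2)<0$. The usual consequences of hyperbolicity fail
for it.

\begin{corollary}\label{cor}
For the obstacle of Theorem~\ref{main}:
\begin{enumerate}
\item[(a)] There is no region $\{\Re z>C,\ |\Im z|<\gamma\}$, $\gamma>0$, in
which $\chi R(z)\chi$ is holomorphic and polynomially bounded.
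\item[(b)] For each $k\in\NN$ there is $c_k>0$ such that for all large
$t\in L\NN$,
\[
\sup\big\{\|\chi\cos(t\sqrt P)f\|:\ \supp f\subset\supp\chi,\
\|(1+P)^kf\|\leq1\big\}\geq c_k\,t^{-8k}.
\]
\item[(c)] The local smoothing estimate
\[
\int_0^1\|\chi(1+P)^{\sigma/2}e^{-itP}f\|^2\,dt\leq C\|f\|^2
\]
is false for every $\sigma>3/8$.
\end{enumerate}
\end{corollary}

Part (a) leaves open the possibility of a resonance-free strip in which the
resolvent is superpolynomially large. We show that such a strip could not
survive small perturbations. Let $S=\{r_1\leq|w|\leq r_2\}$, with $r_1<r_2$,
be any shell disjoint from $B$. Let $\mathcal V$ be the Fr\'echet space of
real smooth functions supported in $S$. Adding $V\in\mathcal V$ to $P$
changes neither the rays nor the trapped set.

\begin{theorem}\label{res}
For every $V$ in a dense $G_\delta$ subset of $\mathcal V$, the operator
$P+V$ has resonances $z_k$ with $\Re z_k\to\infty$ and
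\[
|\Im z_k|\leq 2\,|z_k|^{-1/4}\log^2|z_k|.
\]
\end{theorem}

These results have three limitations. First, the obstacle has edges, and the
conjecture for smooth obstacles or smooth metrics is not decided here;
Section~\ref{edges} describes a topological obstruction to smoothing the
example. Second, $K$ consists of specularly reflected rays, and does not
include rays diffracted by the edges. The long-lived waves that we construct
travel along $K$ itself. Third, we do not know whether the conclusion of
Theorem~\ref{res} holds for $V=0$.

\medskip

Under the condition $\mathcal P(1/2)<0$, a resonance-free strip was obtained
by Ikawa \cite{Ik} for convex obstacles and by Nonnenmacher--Zworski
\cite{NZ} for general smooth hyperbolic trapped sets. Local smoothing with an
arbitrarily small loss is due to Burq \cite{Bu} for obstacles and to Datchev
\cite{Da} for scattering manifolds. In dimension two the pressure condition
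is unnecessary. For hyperbolic surfaces, Dyatlov--Zahl \cite{DZa} treated
$\mathcal P(1/2)=0$ and Bourgain--Dyatlov \cite{BD} the general case, and
Vacossin \cite{Va} treated planar convex obstacles. In higher dimensions
there is Cohen's fractal uncertainty principle \cite{Co}, and there are gaps
for real and complex hyperbolic manifolds whose limit sets contain no
circles of the relevant kind \cite{Ta,Cu}. Polynomial losses are known for
degenerate trapping \cite{CW} and for parabolic trapping by Lipschitz
obstacles \cite{CSGS}, where the trapped rays have vanishing Lyapunov
exponents. We know of no earlier example of such a loss for a Laplacian with
a compact, uniformly hyperbolic trapped set.

Several ingredients of the construction are borrowed. The fractal
uncertainty principle is known to fail for a pair of perpendicular lines
\cite{Dy}, and Kelmer \cite{Ke} found scarring on invariant subtori for
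quantized toral automorphisms. Our obstacle realizes a geometry of this kind.
Lemma~\ref{periscope} is the classical two-reflector construction; see
Glimm--Oliker \cite{GO}. An optical model of the baker's map was proposed by
Hannay--Keating--Ozorio de Almeida \cite{HKO}. Their map acts on position and
momentum, whereas ours acts on position alone. The idea that generic
perturbations create resonances is due to Christiansen \cite{Ch} and
Sj\"ostrand \cite{Sj}, among others, and our use of the maximum principle
follows Tang--Zworski \cite{TZ} and Burq \cite{Bu}.

\medskip

Section~\ref{motiv} explains the mechanism. In Part 2 we build the obstacle
and find its trapped set, which proves Theorem~\ref{main}(i). Part 3 contains
a quasimode construction and the proof of Theorem~\ref{main}(ii).
Corollary~\ref{cor} and Theorem~\ref{res} are proved in Part 4.

\section{Geometric motivation}\label{motiv}

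This section is not used in the proofs.

\subsection{A hyperbolic Lagrangian}
Let $T$ be a hyperbolic automorphism of a torus, with matrix $A$. Its
cotangent lift is $(x,\xi)\mapsto(Tx,(A^{t})^{-1}\xi)$. The orbit of a point
is bounded exactly when $\xi=0$. So the trapped set is the zero section,
which is both uniformly hyperbolic and Lagrangian. The lift is quantized by
$u\mapsto u\circ T^{-1}$, and this operator fixes the constant function.
Almost every ray escapes, but one wave does not decay at all.

We shall reproduce this with a parallel beam of light travelling round a ring
of mirrors. The variable $x$ is the position in a cross-section of the beam,
and the constant function is a plane wave. A volume-preserving hyperbolic map
needs $\dim x\geq2$, which accounts for the restriction $n\geq3$.

\subsection{The role of the edges}\label{edges}
The model cannot be copied directly by a smooth metric on $\RR^3$. Suppose
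that $\Lambda\subset S^*\RR^3$ were a closed, connected, orientable
Lagrangian submanifold of $T^*\RR^3$ on which the geodesic flow is Anosov.
The canonical one-form is closed on $\Lambda$ and positive on the flow, so
the flow has a global section. Hence $\Lambda$ is a torus bundle with
hyperbolic monodromy, which is aspherical and has first Betti number $1$. But
a closed orientable prime Lagrangian submanifold of $\RR^6$ is the product of
a circle and a surface \cite{Fu,Ir}, and no such product has both properties.

We therefore replace the torus by a cube and $T$ by the baker's map. The
edges of the mirrors cut the beam, and the pieces are reshaped and laid side
by side again. Only a layer of width about $\lambda^{-1/2}$ along each cut is
disturbed. This layer has $L^2$ norm about $\lambda^{-1/4}$, which is the
gain in \eqref{lower}.

\part{Machinery}

\section{The obstacle}

Put $d=n-1$ and $m=2^{d-1}$. Points of $\RR^n$ are written
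$(x,y)\in\RR^d\times\RR$. The direction of increasing $y$ is called `up', and
that of increasing $x_1$ is called `right'. The construction depends on a
small parameter $\delta>0$.

\subsection{The baker's map}
Let $Q=[-\delta,\delta]^d$. Cut $Q$ into $m$ congruent closed slabs
$Q_1,\dots,Q_m$ by hyperplanes $x_1=\text{const}$. Cut it also into $m$
congruent closed boxes $Q_1',\dots,Q_m'$ by the hyperplanes $x_i=0$,
$2\leq i\leq d$. Let
\[
A=\diag(m,\tfrac12,\dots,\tfrac12),\qquad \det A=1,
\]
and let $T_jx=Ax+b_j$ be the map taking $Q_j$ onto $Q_j'$. The vectors $b_j$
are proportional to $\delta$.

For each sequence $(j_k)_{k\in\ZZ}$ in $\{1,\dots,m\}$ there is exactly one
sequence of points with
\begin{equation}\label{baker}
x^{(k)}\in Q_{j_k},\qquad x^{(k+1)}=T_{j_k}x^{(k)}.
\end{equation}
Indeed, the maps $T_j^{-1}$ act on the first coordinate as contractions of
$[-\delta,\delta]$ into itself, and the maps $T_j$ act on each of the other
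coordinates in the same way.

\subsection{Periscopes}

\begin{lemma}\label{periscope}
Let $f$ be a smooth function such that $x\mapsto x'=x+\nabla f(x)$ is a
diffeomorphism. Set
\[
\ell(x)=\tfrac12\big(1+|\nabla f(x)|^2\big),\qquad g(x')=f(x)+\ell(x)-1.
\]
An upward ray reflected in the graph of $f$ at $(x,f(x))$ reaches
$(x',g(x'))$ after travelling a distance $\ell(x)$, and reflection in the
graph of $g$ sends it upward again. The distance travelled between the two
reflections exceeds the gain in height by exactly $1$.
\end{lemma}

\begin{proof}
The normal $N=(-\nabla f,1)$ has $|N|^2=2\ell$. The reflected velocity is
therefore
\begin{equation}\label{vel}
v=(0,1)-N/\ell=(\nabla f,\ell-1)/\ell,
\end{equation}
and $(x,f)+\ell v=(x',g(x'))$. Moreover
$dg=\nabla f\cdot dx+\nabla f\cdot d(\nabla f)=\nabla f\cdot dx'$. So the two
graphs have parallel tangent planes at corresponding points, and the second
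reflection undoes the first. The gain in height is $\ell-1$.
\end{proof}

We apply the lemma to
\[
f_j(x)=3j+(e_1+b_j)\cdot x+\tfrac12\,x\cdot(A-I)x,\qquad 1\leq j\leq m.
\]
Then $x'=e_1+T_jx$, and the corresponding function $g_j$ is a quadratic
polynomial.

\subsection{The ring of mirrors}
Put $H=3m+3$. The mirrors are the graphs listed below. Each lies within
$O(\delta)$ of a point of the $(x_1,y)$-plane, which we call its
\emph{node}.
\[
\begin{array}{c|c|c|c|c|c}
\text{name}&\text{base}&\text{graph of}&\text{body}&\text{node}&
\text{mirror looks}\\ \hline
c_0&Q&-x_1&\text{below}&(0,0)&\text{up, right}\\
a_j&Q_j&f_j&\text{above}&(0,3j)&\text{down, right}\\
a_j'&e_1+Q_j'&g_j&\text{below}&(1,3j)&\text{up, left}\\
c_1&e_1+Q&H+(x_1-1)&\text{above}&(1,H)&\text{down, right}\\
c_2&2e_1+Q&H-(x_1-2)&\text{above}&(2,H)&\text{down, left}\\
c_3&2e_1+Q&x_1-2&\text{below}&(2,0)&\text{up, left}
\end{array}
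\]
To the graph of $F$ over a base $\Pi$ we attach the \emph{body}
\[
\big\{(x,y):\ x\in\Pi,\ \ 0\leq\pm(y-F(x))\leq\tau\dist(x,\partial\Pi)\big\},
\]
with the sign $+$ for `above' and $-$ for `below'. The slope $\tau\in(0,1)$
is chosen below. The obstacle $\Ob$ is the union of these $2m+4$ bodies.
They are disjoint for small $\delta$. Each is the image of a convex
polyhedron under the diffeomorphism $(x,y)\mapsto(x,y+F(x))$, so the exterior
$\Omega$ is connected and Lipschitz.

Each body is defined by $2d+1$ inequalities $q\leq0$, one for each face. Here
$q$ is a polynomial of degree at most two with $|\partial_yq|=1$, whose
Hessian is independent of $\delta$. One face is the mirror, and the others
form the \emph{roof}. Up to sign and an error $O(\delta)$, the gradient of
$q$ on the body is $(-\varsigma e_1,1)$ for the mirror and
$(-\varsigma e_1\pm\tau e_i,1)$ for the faces of the roof, where
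$\varsigma=\pm1$. We call these vectors the \emph{limiting normals}.

Let $\mathcal D$ be the finite set of unit vectors pointing from one node to
another.

\begin{lemma}\label{directions}
The slope $\tau$ can be chosen, independently of $\delta$, so that the
following holds for every $v\in\mathcal D$ and every limiting normal $N$.
\begin{enumerate}
\item[(a)] $v\cdot N\neq0$.
\item[(b)] If the reflection of $v$ in $N^\perp$ belongs to $\mathcal D$,
then $N$ is the normal of a mirror, and $v$ is horizontal or vertical.
\end{enumerate}
\end{lemma}

\begin{proof}
The nodes have $x_1\in[0,2]$ and $y\in3\ZZ$. So each $v=(v_1e_1,v_y)$ in
$\mathcal D$ satisfies $v_y=0$ or $|v_y|\geq\frac32|v_1|$. This gives (a) for
the mirrors. Reflection in a limiting mirror exchanges $|v_1|$ and $|v_y|$,
which gives (b) for them.

For a roof face with $i\geq2$ we have $v\cdot N=v_y-\varsigma v_1\neq0$. The
reflected vector then has a nonzero $e_i$ component, and is not in
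$\mathcal D$. A roof face with $i=1$ has slope $\varsigma\pm\tau$ in the
$(x_1,y)$-plane. Only finitely many values of $\tau$ make such a face
parallel to an element of $\mathcal D$, or make it reflect one element of
$\mathcal D$ into another. We avoid these values.
\end{proof}

\subsection{The beam}\label{beam}
Follow the upward ray starting at $(x,1)$, where $x\in Q_j$. By
Lemma~\ref{periscope} it is reflected by $a_j$ and $a_j'$, and continues
upward above the point $e_1+T_jx$. Write $s$ for the first coordinate of
$T_jx$. The ray meets $c_1,c_2,c_3,c_0$ in turn, at the points whose
$(x_1,y)$-coordinates are
\[
(1+s,H+s),\qquad(2-s,H+s),\qquad(2-s,-s),\qquad(s,-s).
\]
The other coordinates do not change along this part. So the ray arrives at
$(T_jx,1)$, moving upward. Its total length is
\begin{equation}\label{length}
(H+s)+(1-2s)+(H+2s)+(2-2s)+(1+s)=2H+4=:L,
\end{equation}
which is independent of $x$ and $j$.

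For small $\delta$ nothing obstructs this ray. It meets each of its six
mirrors at an angle bounded away from zero. The defining function $q$ of the
mirror is thus positive on the ray for a fixed time before and after, so the
ray meets the corresponding body only at the point of reflection. The only
other bodies that come close to it are those of $a_i$ and $a_i'$ with
$i\neq j$. The ray passes these vertically, over a point outside the
interior of their bases. If $x$ lies in the interior of $Q_j$, it misses them
altogether.

\section{Structure of the trapped set}

\begin{defn}\label{traj}
A \emph{trajectory} is a unit speed polygonal path $\RR\to\overline\Omega$
with a discrete set of vertex times. Each vertex is labelled by a face
$\{q=0\}$ containing it. At the vertex the velocity is reflected in the
tangent plane of that face, and the outgoing velocity $v$ satisfies
$v\cdot\nabla q>0$. A trajectory is \emph{trapped} if it is bounded.

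The trapped set is \emph{uniformly hyperbolic} if there are $C,\nu>0$ with
the following property. Along each trapped trajectory, the space of
transversal solutions $J$ of the linearized billiard flow splits as
$E^s\oplus E^u$, and for $t\geq t'$,
\[
|J(t)|\leq Ce^{-\nu(t-t')}|J(t')|\ \text{ on }E^s,\qquad
|J(t')|\leq Ce^{-\nu(t-t')}|J(t)|\ \text{ on }E^u.
\]
Here $|J|$ measures the variation of both position and velocity.
\end{defn}

\begin{lemma}\label{itinerary}
For small $\delta$, a trapped trajectory is reflected only by mirrors. Up to
time reversal, it consists of an infinite succession of circuits
$c_0,a_j,a_j',c_1,c_2,c_3$, where $j$ may vary from one circuit to the next.
\end{lemma}

\begin{proof}
A trapped trajectory has vertices at arbitrarily large positive and negative
times. Call a segment between consecutive vertices \emph{short} if both
endpoints lie on the same body, and \emph{long} otherwise.

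Consider a short segment, with length $s=O(\delta)$ and velocity $v$. Let
$\{q=0\}$ be the face labelling its initial vertex. At the final vertex
$q\leq0$, so Taylor's formula gives
\begin{equation}\label{graze}
0<v\cdot\nabla q\leq Cs.
\end{equation}
Thus the velocity jumps by $O(s)$ at the initial vertex. Along a run of
consecutive short segments, the velocity therefore changes by $O(t+\delta)$
in time $t$. Such a run stays in a set of diameter $O(\delta)$, so its
duration is finite when $\delta$ is small. Hence there are long segments at
arbitrarily negative times.

The direction of a long segment is within $O(\delta)$ of $\mathcal D$. By
Lemma~\ref{directions}(a), $|v\cdot\nabla q|$ is bounded below at its final
vertex. By \eqref{graze}, the next segment is then long as well. So all the
segments are long.

Since $\mathcal D$ is finite, Lemma~\ref{directions}(b) now shows that, for
small $\delta$, every vertex is labelled by a mirror. It also shows that the
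lines joining successive nodes are alternately horizontal and vertical.
Consecutive mirrors must look towards each other. According to the table, the
vertical pairs that do so are $\{c_0,a_j\}$, $\{a_j',c_1\}$ and
$\{c_2,c_3\}$. The horizontal pairs are $\{a_j,a_j'\}$, $\{c_1,c_2\}$ and
$\{c_3,c_0\}$. The lemma follows.
\end{proof}

We use the roughness of exponential dichotomies, which follows from the
invariant cone criterion \cite[\S6.2]{KH}. If $M$ is an invertible matrix
with no eigenvalue on the unit circle, then there is $\epsilon_0>0$ with the
following property. For any sequence with $\|M_k-M\|\leq\epsilon_0$, the
solution space of $w_{k+1}=M_kw_k$, $k\in\ZZ$, splits into an exponentially
contracting and an exponentially expanding part, with uniform constants. In
particular the only bounded solution is zero.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By time reversal it suffices to consider trajectories that go round the ring
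in the order of Lemma~\ref{itinerary}. Record the position $x$ and the
horizontal velocity $\xi\in\RR^d$ whenever such a trajectory crosses
$\{y=1\}$ going up. Then $(x,\xi)=O(\delta)$.

Let $\kappa_j$ be the return map for the circuit through $a_j$, defined by
reflecting in the complete graphs and ignoring all other bodies. It is
symplectic. It is smooth in $(x,\xi,\delta)$ near the origin, because the six
reflections are transversal when $(x,\xi,\delta)=0$. The computation of
Section~\ref{beam} gives
\begin{equation}\label{return}
\kappa_j(x,0)=(T_jx,0),\qquad
d\kappa_j(x,0)=\begin{pmatrix}A&*\\0&A^{-1}\end{pmatrix},
\end{equation}
the lower right entry being forced by the symplectic property.

Take $M=\diag(A,A^{-1})$ and substitute $\xi=\epsilon\xi'$. On a ball
$|(x,\xi)|\leq C\delta$ the differential becomes
$M+O(\epsilon)+O(\delta/\epsilon)$. Choose first $\epsilon$ and then $\delta$
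so small that this is within $\epsilon_0$ of $M$. The return maps then have a
uniform exponential dichotomy along every trapped trajectory. The linearized
flow over part of a circuit is uniformly bounded, and so is its inverse. This
proves uniform hyperbolicity.

Suppose that two trapped trajectories have the same sequence $(j_k)$. Their
difference on the section solves $w_{k+1}=M_kw_k$, where $M_k$ is an average
of $d\kappa_{j_k}$ over a segment in the same ball. The difference is
bounded, so it vanishes. On the other hand, \eqref{baker} and
Section~\ref{beam} provide a trapped trajectory with $\xi=0$ for every
sequence. So $K$ consists exactly of the rays of Section~\ref{beam} and their
reversals, and has dimension $d+1=n$.

The closed trajectories of period $kL$ correspond to the $k$-periodic
sequences, so their number lies between $m^k/k$ and $2m^k$. By
\eqref{return}, their multipliers are the eigenvalues of $A^k$ and $A^{-k}$.
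The product of the expanding ones is $J^u=m^k2^{(d-1)k}=m^{2k}$. Therefore
$\mathcal P(s)=(1-2s)L^{-1}\log m$, and $m=2^{n-2}$.
\end{proof}

From now on $\delta$ is fixed, and constants may depend on it.

\part{Resolvent}

\section{Quasimode construction}

\begin{proposition}\label{quasi}
For every large $\lambda\in(2\pi/L)\NN$ there is a function $u_\lambda$ in
the domain of $P$, supported in $B$, such that
\[
\|u_\lambda\|=1,\qquad\|(P-\lambda^2)u_\lambda\|\leq C\lambda^{3/4}.
\]
\end{proposition}

\begin{proof}
\emph{Phases.} Follow the rays of Section~\ref{beam} from
$Q_j\times\{1\}$ once round the ring, and on up to height $2$. The six
reflections divide them into seven legs, numbered $k=0,\dots,6$. On each leg
let $X\in Q_j$ denote the starting point of the ray, and let $\varphi_{jk}$
be $1$ plus the distance travelled. We claim that $(X,\varphi_{jk})$ are
smooth coordinates on the closed tube swept out by the leg, and that
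$\nabla\varphi_{jk}$ is the velocity of the rays.

For $k\neq1$ the rays are parallel. By Lemma~\ref{periscope} and the lengths
listed in \eqref{length}, $\varphi_{jk}$ is then a constant plus $\pm y$ or
$\pm x_1$, and the claim is clear. For $k=1$, in the notation of
Lemma~\ref{periscope}, the tube is parametrized by
\[
\Psi(X,s)=(X,f_j(X))+s\,\ell(X)v(X),\qquad0\leq s\leq1,
\]
and $\varphi_{j1}=f_j+s\ell$. The Jacobian determinant of $\Psi$ is
$-\ell\det\big((1-s)I+sA\big)$, which does not vanish. When $\delta=0$ the
map $\Psi$ is injective on $\{X=0\}$, so it is an embedding provided that
$\delta$ was chosen small. By \eqref{vel} we have $v\cdot(dX,df_j)=df_j$.
Hence $v\cdot d\Psi=d\varphi_{j1}$, which proves the claim.

Consecutive phases agree on the mirror between them. Also $\varphi_{j0}=y$
and $\varphi_{j6}=y+L$.

\emph{Amplitudes.} Define $\alpha_{jk}>0$ by requiring that
$|dX\,d\varphi_{jk}|$ be $\alpha_{jk}^2$ times Lebesgue measure. This measure
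is invariant along the rays, so
$\operatorname{div}(\alpha_{jk}^2\nabla\varphi_{jk})=0$. Hence every
amplitude of the form $a=\alpha_{jk}\,\beta(X)$ solves the transport equation
$2\nabla\varphi_{jk}\cdot\nabla a
+a\operatorname{div}\nabla\varphi_{jk}=0$, and
\begin{equation}\label{wkb}
(\Delta-\lambda^2)(e^{i\lambda\varphi_{jk}}a)
=e^{i\lambda\varphi_{jk}}\Delta a.
\end{equation}
On a mirror with unit normal $N$ and area element $d\Sigma$, we have
$\alpha_{jk}^2|\nabla\varphi_{jk}\cdot N|\,d\Sigma=|dX|$ for both the
incoming and the outgoing leg. So consecutive $\alpha_{jk}$ agree on the
mirror. Finally $\alpha_{j0}=1$, and $\alpha_{j6}=1$ because $\det A=1$.

\emph{Cutoffs.} Put $\eta=\lambda^{-1/2}$. Choose smooth functions $\beta_j$
with values in $[0,1]$ and supported in the interior of $Q_j$. We require
that $\beta_j=1$ at points of $Q_j$ further than $\eta$ from $\partial Q_j$,
and that $|\nabla^i\beta_j|\leq C\eta^{-i}$ for $i=1,2$. Then
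\begin{equation}\label{cutoffs}
\|\beta_j\|_{H^2}\leq C\eta^{-3/2},\qquad
\Big\|\sum_j\beta_j-\sum_j\beta_j\circ T_j^{-1}\Big\|_{L^2}\leq C\eta^{1/2}.
\end{equation}
The second bound holds because the $Q_j$ and the $Q_j'$ both tile $Q$. Each
sum therefore equals the indicator function of $Q$ outside a set of measure
$O(\eta)$.

Choose a smooth function $\theta(y)$ equal to $0$ for $y\leq5/4$ and to $1$
for $y\geq7/4$. Put $\theta_0=\theta$, $\theta_6=1-\theta$, and $\theta_k=1$
for the other $k$. Define
\[
u=\sum_{j=1}^m\sum_{k=0}^6(-1)^k\,e^{i\lambda\varphi_{jk}}\,
\alpha_{jk}\,\beta_j(X)\,\theta_k,
\]
each term being extended by zero outside its tube.

Each term vanishes near the sides of its tube, and near any end that is not
on a mirror. By Section~\ref{beam}, its support meets $\partial\Omega$ only
in the interiors of its own mirrors. Thus $u$ is smooth on
$\overline\Omega$. Consecutive terms cancel on the mirrors, so $u=0$ on
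$\partial\Omega$, and $u$ lies in the domain of $P$. Its support lies in the
convex hull of $\Ob$. In the middle of the column between $c_2$ and $c_3$
only the terms with $k=4$ are present, and they have disjoint supports. Hence
$\|u\|\geq c>0$.

Since $e^{i\lambda L}=1$, the terms with $k=0$ and $k=6$ have the same
oscillatory factor. So \eqref{wkb} gives
\begin{multline*}
(\Delta-\lambda^2)u=-2i\lambda\,\theta'(y)\,e^{i\lambda y}
\Big(\sum_j\beta_j(x)-\sum_j\beta_j(T_j^{-1}x)\Big)\\
+\sum_{j,k}(-1)^ke^{i\lambda\varphi_{jk}}
\Delta\big(\alpha_{jk}\beta_j(X)\theta_k\big).
\end{multline*}
By \eqref{cutoffs}, the $L^2$ norm of the right side is at most
$C(\lambda\eta^{1/2}+\eta^{-3/2})=2C\lambda^{3/4}$. We take
$u_\lambda=u/\|u\|$.
\end{proof}

\section{Resolvent from quasimode}

For $V\in\mathcal V$ let $R_V(z)$ be the continued resolvent of $P+V$. The
operator $P+V$ is a black box Hamiltonian in the sense of
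Sj\"ostrand--Zworski \cite{SZ}; see also \cite[Chapter 4]{DZ}. The required
compactness and eigenvalue bound follow from domain monotonicity of Dirichlet
eigenvalues, and need no smoothness of $\partial\Omega$.

For the rest of the paper $\lambda\in(2\pi/L)\NN$ is large, and
\[
r=\lambda^{-1/4}\log^2\lambda,\qquad D_a=\{z\in\CC:\ |z-\lambda|<ar\}.
\]

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
We prove the bound for every $V\in\mathcal V$. Since $Vu_\lambda=0$, we have
$u_\lambda=\chi R_V(z)\chi\,(P-z^2)u_\lambda$ for $\Im z>0$. There are no
poles on the positive real axis, by Rellich's theorem and the connectedness
of $\Omega$. Letting $z\to\lambda$ and using Proposition~\ref{quasi}, we get
\begin{equation}\label{lowerV}
\|\chi R_V(\lambda)\chi\|\geq c\lambda^{-3/4}.
\end{equation}
The case $V=0$ is \eqref{lower}.
\end{proof}

\begin{lemma}\label{nopoly}
Fix $V\in\mathcal V$ and $N>0$. If $\lambda$ is large enough, then
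$\chi R_V(z)\chi$ cannot be both holomorphic and bounded by $\lambda^N$ on
$D_{1/4}$.
\end{lemma}

\begin{proof}
Suppose that it is. Consider the part of $D_{1/5}$ lying below the line
$\Im z=r/\log\lambda$. On that line, self-adjointness gives
$\|R_V(z)\|\leq|\Im z^2|^{-1}\leq C(\log\lambda)/(\lambda r)$. The rest of
the boundary has harmonic measure $O(1/\log\lambda)$ as seen from the point
$\lambda$. Since $\log\|\chi R_V(z)\chi\|$ is subharmonic,
\[
\|\chi R_V(\lambda)\chi\|\leq C_N\frac{\log\lambda}{\lambda r}
=C_N\frac{\lambda^{-3/4}}{\log\lambda}.
\]
This contradicts \eqref{lowerV}.
\end{proof}

\part{Applications}

\section{Wave and Schr\"odinger propagators}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows from Lemma~\ref{nopoly} with $V=0$.

For the other parts, Proposition~\ref{quasi} and the spectral theorem give
$\|(\sqrt P-\lambda)u_\lambda\|\leq C\lambda^{-1/4}$. So the function
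$\tilde u=1_{[\lambda-1,\lambda+1]}(\sqrt P)\,u_\lambda$ satisfies
$\|\tilde u-u_\lambda\|\leq C\lambda^{-1/4}$.

For (b), let $f=\chi\tilde u$. Since $\chi$ is constant near $\Ob$, interior
elliptic estimates give $\|(1+P)^kf\|\leq C_k\lambda^{2k}$. For $t\in L\NN$
we have $\cos t\lambda=1$, and therefore
\[
\|\cos(t\sqrt P)f-u_\lambda\|\leq C(1+t)\lambda^{-1/4}.
\]
Choose $\lambda$ comparable to $t^4$ and such that the right side is at most
$1/2$. Then $\|\chi\cos(t\sqrt P)f\|\geq1/2$, which proves (b).

For (c), we have in $L^2$
\[
\lambda^{-\sigma}(1+P)^{\sigma/2}e^{-itP}\tilde u
=e^{-it\lambda^2}u_\lambda+O(\lambda^{-1/4}+t\lambda^{3/4}).
\]
Integrating over $0\leq t\leq c\lambda^{-3/4}$, we see that the left side of
the smoothing estimate for $f=\tilde u$ is at least $c'\lambda^{2\sigma-3/4}$.
This is unbounded when $\sigma>3/8$.
\end{proof}

\section{Resonances}

The idea is that a resonance-free disc which persists under all small real
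perturbations forces a polynomial bound on the resolvent. This is
incompatible with Lemma~\ref{nopoly}. In this section we take $\chi$ equal to
$1$ near $\{|w|\leq r_2\}$. The letter $C$, also when it appears in an
exponent, denotes a constant independent of $\lambda$ and $z$ that may change
from line to line.

\begin{proposition}\label{stable}
Fix $V\in\mathcal V$, $k\in\NN$ and $\epsilon\in(0,1)$, and let $\lambda$ be
large. Suppose that $P+V+W$ has no resonance in $D_1$ for any
$W\in\mathcal V$ with $\|W\|_{C^k}\leq\epsilon$. Then
$\|\chi R_V(z)\chi\|\leq\lambda^C$ on $D_{1/4}$.
\end{proposition}

\subsection{Preliminary bounds}
Assume the hypotheses of the proposition, and put
\[
\mathfrak m(z)=1+\|\chi R_V(z)\chi\|.
\]
We use two standard facts, valid for $|z-\lambda|\leq1$.

First, if $z$ is at distance at least $1/\lambda$ from the resonances of the
black box Hamiltonian $P+V$, then $\mathfrak m(z)\leq\exp(\lambda^C)$
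\cite[Lemma 1]{TZ}, \cite[\S7.2]{DZ}. This applies throughout $D_{9/10}$.

Second, let $R_1(z)$ be the continued resolvent of $\Delta+V$ on $\RR^n$,
with no obstacle. Then
\begin{equation}\label{free}
\|\chi R_1(z)\chi\|_{L^2\to H^i}\leq C\lambda^{i-1},\qquad i=0,1,2.
\end{equation}
This follows by a Neumann series from the same bound for the free resolvent.

Define operators on $L^2(S)$ by
\[
G=1_SR_V1_S,\qquad G_1=1_SR_11_S,\qquad E=G-G_1.
\]
Their kernels are symmetric, because the differential operators are real and
self-adjoint. We write $s_j$ for singular values. Fix closed concentric
shells $S'$ and $S''$ with nonempty interiors, such that $S'$ lies in the
interior of $S''$ and $S''$ lies in the interior of $S$.

\begin{lemma}\label{prelim}
For $z\in D_{9/10}$:
\begin{enumerate}
\item[(a)] $s_j(G_1)\leq C\lambda j^{-2/n}$ and
$s_j(E)\leq\exp(\lambda^C-cj^{1/n})$.
\item[(b)] The trace norm of $E$, and the $C^1$ norm of its kernel on
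$S''\times S''$, are at most $\lambda^C\mathfrak m(z)$.
\item[(c)] If $\Im z\neq0$ and $\Theta=\lambda/|\Im z|$, then
$\mathfrak m(z)\leq C\Theta^2\big(1+\sup_{S'\times S'}|E|\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\psi\in C_c^\infty(\RR^n)$ equals $1$ near $\Ob$, then
\begin{equation}\label{glue}
(1-\psi)R_V=R_1(1-\psi)-R_1[\Delta,\psi]R_V.
\end{equation}
This is clear for $\Im z>0$, and follows in general by continuation.

(a) The bound for $G_1$ follows from \eqref{free} with $i=2$. Take $\psi$
supported in the interior of $B$. Then \eqref{glue} gives
$E=-1_SR_1[\Delta,\psi]R_V1_S$. A function $v=R_V1_Sf$ solves
$(\Delta-z^2)v=0$ on a fixed neighbourhood of $\supp\nabla\psi$. So
$e^{zs}v(w)$ is harmonic in $(w,s)$ there, and near $\supp\nabla\psi$ we have
\[
|\partial^\gamma v|\leq e^{C\lambda}\,C^{|\gamma|}\,\gamma!\,
\mathfrak m(z)\|f\|.
\]
Cover $\supp\nabla\psi$ by finitely many small cubes, and on each of them
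replace $v$ by its Taylor polynomial of degree $p$. This approximates
$[\Delta,\psi]R_V1_S$ by an operator of rank at most $Cp^n$, with error at
most $e^{C\lambda}\mathfrak m(z)2^{-p}$. Since
$\mathfrak m(z)\leq\exp(\lambda^C)$, the bound for $s_j(E)$ follows.

(b) We have $\|E\|\leq C\mathfrak m(z)$. Together with (a), this bounds the
trace norm. In the interior of $S\times S$ the kernel of $E$ is annihilated
by $\Delta+V-z^2$ in each variable. Interior elliptic estimates then give the
$C^1$ bound.

(c) Choose $\psi$ so that $\supp\nabla\psi$ lies in the interior of $S'$. Let
$v=R_Vf$, where $\supp f\subset\supp\chi$. By interior regularity,
\[
\|[\Delta,\psi]v\|\leq C\lambda\|1_{S'}v\|+C\|f\|.
\]
The function $\psi v$ lies in the domain of the self-adjoint operator $P+V$,
so
\[
|\Im z^2|\,\|\psi v\|\leq\|\psi f+[\Delta,\psi]v\|.
\]
We estimate $\chi(1-\psi)v$ by \eqref{glue} and \eqref{free}. Altogether
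\[
\|\chi R_Vf\|\leq C\Theta\big(\|f\|+\|1_{S'}R_Vf\|\big).
\]
Apply this once, transpose, and apply it again. The result is
$\|\chi R_V\chi\|\leq C\Theta^2(1+\|1_{S'}R_V1_{S'}\|)$. Since
$\|G_1\|\leq1$, (c) follows.
\end{proof}

\subsection{The spectral radius}

\begin{lemma}\label{radius}
If $W\in\mathcal V$ and $\|W\|_{C^k}\leq\epsilon$, then the spectral radius
of $WG(z)$ is at most $\lambda^C$ for $z\in\overline{D_{1/2}}$. The constant
is independent of $W$.
\end{lemma}

\begin{proof}
For $t\in[-1,1]$ and $z\in D_1$, the operator $1+tWG(z)$ is invertible, with
inverse $1-tW1_SR_{V+tW}(z)1_S$. So the eigenvalues $\mu_j(z)$ of the compact
operator $WG(z)$ lie in
\[
U=\CC\setminus\{\mu\in\RR:\ |\mu|\geq1\}.
\]
By Weyl's inequality, the bound $s_{2j-1}(G)\leq s_j(G_1)+s_j(E)$ and
Lemma~\ref{prelim}(a), we have on $D_{9/10}$
\begin{equation}\label{count}
\sum_j\min(1,|\mu_j|^{2n})\leq C\sum_j\log\big(1+s_j(G)^{2n}\big)
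\leq\lambda^C.
\end{equation}

On $U$ the function $F(\mu)=(1-\mu^2)^{1/4}$ is holomorphic, with $F(0)=1$
and $|\arg F|<\pi/4$. Put
\[
\widetilde F=F\cdot\Big(\frac{F-1}{F+1}\Big)^{n}.
\]
Then $|\widetilde F-F|\leq2n$ on $U$, and
$|\widetilde F(\mu)|\leq C|\mu|^{2n}$ for $|\mu|\leq1$. Consequently
\begin{equation}\label{pos}
\Re\widetilde F(\mu)\geq c\,|\mu|^{1/2}\,1_{\{|\mu|\geq1\}}
-C\min(1,|\mu|^{2n}).
\end{equation}

The family $WG(z)$ is holomorphic with values in the Schatten class of order
$2n$, and $\widetilde F$ vanishes to order $2n$ at the origin. So
$\widetilde F(WG(z))$ is a holomorphic family of trace class operators. By
Lidskii's theorem,
\[
\mathcal H(z)=\Re\tr\widetilde F(WG(z))=\sum_j\Re\widetilde F(\mu_j(z)).
\]
This function is harmonic. By \eqref{count} and \eqref{pos} it is at least
$-\lambda^C$ on $D_{9/10}$. At $z_0=\lambda+ir/2$ we have
$\|WG(z_0)\|\leq(\lambda r)^{-1}<1$, so $\mathcal H(z_0)\leq\lambda^C$ by
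\eqref{count}. Harnack's inequality gives $\mathcal H\leq\lambda^C$ on
$\overline{D_{1/2}}$. Using \eqref{count} and \eqref{pos} once more, we
conclude that $|\mu_j(z)|\leq\lambda^C$ there.
\end{proof}

\subsection{From the spectral radius to the norm}

\begin{proof}[Proof of Proposition~\ref{stable}]
Fix $z\in\overline{D_{1/2}}$ with $\Im z\neq0$, and write
$\mathfrak m=\mathfrak m(z)$. For $W$ as in Lemma~\ref{radius} and complex
$t$ with $|t|\leq1$, put
\[
\mathcal Z(t)=\det\big(1+t(1+tWG_1)^{-1}WE\big).
\]
This is well defined, since $\|WG_1\|\leq1/2$. By Lemma~\ref{prelim}(a),
\[
\log|\mathcal Z(t)|\leq\sum_j\log\big(1+2s_j(E)\big)\leq\lambda^C.
\]
We have $\mathcal Z(0)=1$, and $\mathcal Z(t)=0$ only if $1+tWG$ is not
invertible. By Lemma~\ref{radius}, $\mathcal Z$ has no zeros in a disc
$|t|<\lambda^{-C}$. The Borel--Carath\'eodory inequality therefore gives
$|(\log\mathcal Z)''(0)|\leq\lambda^C$. On the other hand,
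\[
(\log\mathcal Z)''(0)=-2\tr(WG_1WE)-\tr(WEWE).
\]
By Lemma~\ref{prelim}(b), it follows that
$|\tr(WEWE)|\leq\lambda^C\mathfrak m$. We now polarize in $W$ and use the
symmetry of the kernel. For all $W_1,W_2\in\mathcal V$ this gives
\begin{equation}\label{square}
\Big|\iint W_1(w)W_2(w')\,E(w,w')^2\,dw\,dw'\Big|
\leq\lambda^C\,\mathfrak m\,\|W_1\|_{C^k}\|W_2\|_{C^k}.
\end{equation}

Let $\Theta=\lambda/|\Im z|\geq\lambda$. We claim that
$\mathfrak m\leq\Theta^C$. By Lemma~\ref{prelim}(c), we may assume that
$|E(w_1,w_2)|\geq c\,\Theta^{-2}\mathfrak m$ for some $w_1,w_2\in S'$. By
Lemma~\ref{prelim}(b), there is a radius $\rho=\Theta^{-C}$ such that
\[
|E(w,w')-E(w_1,w_2)|\leq\tfrac1{10}|E(w_1,w_2)|
\quad\text{for }|w-w_1|\leq\rho,\ |w'-w_2|\leq\rho.
\]
Let $W_1$ and $W_2$ be a fixed nonnegative bump function, rescaled to these
two balls. Then \eqref{square} gives
$c\rho^{2n}\Theta^{-4}\mathfrak m^2\leq\lambda^C\rho^{-2k}\mathfrak m$, which
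proves the claim.

Thus, for some integer $N$, we have
$\|\chi R_V(z)\chi\|\leq(\lambda/|\Im z|)^N$ on $\overline{D_{1/2}}$. On the
circle $|z-\lambda|=r/2$ we have $|(z-\lambda)^2-r^2/4|=r|\Im z|$. So the
holomorphic function
\[
\big((z-\lambda)^2-r^2/4\big)^N\chi R_V(z)\chi
\]
is bounded by $(r\lambda)^N$ on this circle, and hence inside it. On
$D_{1/4}$ this gives $\|\chi R_V(z)\chi\|\leq(6\lambda/r)^N\leq\lambda^C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res}]
For $p\in\NN$, let $\mathcal U_p$ be the set of $V\in\mathcal V$ such that
$P+V$ has a resonance in the disc $D_1$ for some $\lambda\in(2\pi/L)\NN$ with
$\lambda\geq p$.

This set is open. Indeed, surround a pole of $\chi R_V\chi$ by a small circle
in $D_1$ that passes through no pole. If $V_i\to V$, the resolvent identity
shows that $\chi R_{V_i}\chi\to\chi R_V\chi$ uniformly on the circle. If
infinitely many of these functions were holomorphic inside the circle, then
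the negative Laurent coefficients of the limit would vanish, which is false.

The set $\mathcal U_p$ is also dense. Otherwise there are $V$, $k$ and
$\epsilon$ for which the hypothesis of Proposition~\ref{stable} holds for all
large $\lambda\in(2\pi/L)\NN$. Its conclusion then contradicts
Lemma~\ref{nopoly}.

By Baire's theorem, $\bigcap_p\mathcal U_p$ is a dense $G_\delta$ set. For
each $V$ in this set there are arbitrarily large $\lambda$ such that $P+V$
has a resonance within $\lambda^{-1/4}\log^2\lambda$ of $\lambda$.
\end{proof}

\end{document}
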